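\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vn}{\vec{n}}
\newcommand{\ve}{\vec{e}}
\newcommand{\vc}{\vec{c}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\begin{document}

\title{Boundary values and limits of nearest neighbor recurrence coefficients for Angelesco systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nearest neighbor recurrence coefficients of multiple orthogonal polynomials solve a boundary value problem on $\mathbb{N}^r$, whose data are the recurrence coefficients of the individual measures. For Angelesco systems we decide whether convergence of these data forces convergence of the solution along rays. It does on a set of multi-indices of density one, and for this it is enough that the measures are regular. It does not on the whole lattice. For any intervals and any $p>2$, generic data that approach their limits in $\ell^p$ give a solution that has no limit in whole sectors of directions. If the intervals are well separated, then it has no limit in any direction.
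\end{abstract}

\section{Introduction}
Much of the asymptotic theory of orthogonal polynomials is organized by the behavior of their recurrence coefficients. Let $\mu$ be a probability measure with infinite support in a compact interval $\Delta$, and let
\[   P_{n+1}(x) = (x-b_n)P_n(x) - a_n^2 P_{n-1}(x)  \]
be the recurrence relation of its monic orthogonal polynomials. The measure is in the \textit{Nevai class} of $\Delta$ if $a_n \to |\Delta|/4$ and $b_n$ tends to the midpoint of $\Delta$ \cite{Nevai}. It is \textit{regular} on $\Delta$ if $(a_1a_2\cdots a_n)^{1/n} \to |\Delta|/4$ \cite{StaTot}. The first property implies the second. In the other direction, Simon \cite{SimCes} proved that regularity gives the Nevai limits along a set of indices of density one.

Now let $r \geq 2$, let $\Delta_1,\ldots,\Delta_r$ be pairwise disjoint compact intervals, and let $\mu_j$ be a probability measure with infinite support in $\Delta_j$. This is an \textbf{Angelesco system}. For each $\vn \in \mathbb{N}^r$ there is exactly one monic polynomial $P_{\vn}$ of degree $|\vn|=n_1+\cdots+n_r$ with
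\[   \int x^k P_{\vn}(x)\, d\mu_j(x) = 0, \qquad 0 \leq k < n_j, \quad 1 \leq j \leq r, \]
and it has $n_j$ simple zeros in $\Delta_j$ \cite[Chapter 23]{Ismail}. These polynomials satisfy
\begin{equation} \label{nnrr}
  xP_{\vn} = P_{\vn+\ve_k} + b_{\vn,k}P_{\vn} + \sum_{j=1}^r a_{\vn,j}P_{\vn-\ve_j}, \qquad 1 \leq k \leq r,
\end{equation}
where $a_{\vn,j}=0$ if $n_j=0$. Van Assche \cite{VA} found that the $r$ relations \eqref{nnrr} are compatible only if the coefficients solve a system of partial difference equations. With $V_{\vn}=\sum_j a_{\vn,j}$ and $i \neq j$ it reads
\begin{align}
  b_{\vn,i}+b_{\vn+\ve_i,j} &= b_{\vn,j}+b_{\vn+\ve_j,i}, \label{cc1} \\
  V_{\vn+\ve_i} - b_{\vn,i}\,b_{\vn+\ve_i,j} &= V_{\vn+\ve_j} - b_{\vn,j}\,b_{\vn+\ve_j,i}, \label{cc2} \\
  a_{\vn+\ve_j,i}\,(b_{\vn-\ve_i,j}-b_{\vn-\ve_i,i}) &= a_{\vn,i}\,(b_{\vn,j}-b_{\vn,i}). \label{cc3}
\end{align}
On the $j$-th axis, $a_{n\ve_j,j}$ and $b_{n\ve_j,j}$ are the coefficients $a_n^2$ and $b_n$ of $\mu_j$. These boundary values determine the solution; see also \cite{ADV}.

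A \textit{direction} is a vector $\vc$ with $c_j \geq 0$ and $c_1+\cdots+c_r=1$. We say that the system \textit{has a limit in the direction} $\vc$ if all $a_{\vn,j}$ and $b_{\vn,j}$ converge along every sequence with $\min_i n_i \to \infty$ and $\vn/|\vn| \to \vc$. The existence of such limits defines the \textbf{multiple Nevai class}. It is the hypothesis under which Aptekarev and Kozhan \cite{AptKoz} turn \eqref{cc1}--\eqref{cc3} into differential equations, and under which Duits, Fahs and Kozhan \cite{DFK} prove central limit theorems. The basic existence result is due to Aptekarev, Denisov and Yattselev \cite{ADY}, and rests on \cite{Yat}.

\begin{theoremA}
Suppose that each $\mu_j$ has a density which is analytic and free of zeros in a neighborhood of $\Delta_j$. Then the system has a limit in every direction $\vc$ with positive entries. The limits $A_j(\vc\,)>0$ of $a_{\vn,j}$ and $B_j(\vc\,)$ of $b_{\vn,j}$ depend only on $\vc$ and the intervals.
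\end{theoremA}

Strong asymptotics under Szeg\H{o} conditions can be found in \cite{Apt} and \cite{ADY2}, and \cite{DFK} records the conjecture that densities which are positive almost everywhere give the multiple Nevai class. All of these hypotheses concern the densities. The boundary value problem raises a more basic question, for which we know of no answer in the literature:
\begin{quote}
If the boundary values converge, that is, if every $\mu_j$ is in the Nevai class, must the solution of \eqref{cc1}--\eqref{cc3} converge along rays?
\end{quote}
We show that the answer is yes on a set of density one, and no on the whole lattice.

In Section 2 we write the recurrence coefficients as differences of three functions on the lattice. In Section 3 we combine these formulas with a convexity argument to prove that the limits of Theorem A hold on a set of density one for all regular measures, including singular ones (Theorem \ref{thm:density}). This extends Simon's theorem, and the convexity argument is modeled on his. In Section 4 we construct a perturbation of one measure that is almost invisible on the boundary but has an effect of fixed size at a prescribed interior multi-index. It imitates the focusing of a chirped wave by a dispersive equation \cite{BonSau}. In Section 5 we prove our main result, Theorem \ref{thm:generic}: for every configuration of intervals, a generic system of Nevai measures is not in the multiple Nevai class. This stays true when the boundary values approach their limits in $\ell^p$, for any $p>2$. Section 6 contains examples.

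\section{The recurrence coefficients as differences}
Let $I$ be the smallest interval containing all $\Delta_j$, and let $\nu_{\vn}$ be the sum of the unit masses at the zeros of $P_{\vn}$. Put $W_{\vn,j}(x)=\prod |x-\xi|$, where $\xi$ runs over the zeros of $P_{\vn}$ outside $\Delta_j$. The zeros inside $\Delta_j$ are those of the orthogonal polynomial of degree $n_j$ for the measure $W_{\vn,j}\,d\mu_j$. Hence
\begin{equation} \label{h}
  h_{\vn,j} := \left| \int x^{n_j}P_{\vn}\, d\mu_j \right| = \min_{\pi} \int \pi^2\, W_{\vn,j}\, d\mu_j ,
\end{equation}
with the minimum over real monic polynomials $\pi$ of degree $n_j$.

Take variables $t_1,\ldots,t_{|\vn|}$, of which $n_j$ lie in $\Delta_j$ and are integrated against $\mu_j$. Write $d\mu(t)$ for the product measure and put
\[  H_{\vn}(t) = \frac{1}{n_1!\cdots n_r!} \prod_{i<k} |t_i-t_k|^{\epsilon_{ik}}, \]
where $\epsilon_{ik}=2$ if $t_i$ and $t_k$ belong to the same interval and $\epsilon_{ik}=1$ otherwise. The absolute value $\tau_{\vn}$ of the mixed moment determinant, and the polynomial $P_{\vn}$, are given by the Heine formulas \cite{Kuij}
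\begin{equation} \label{heine}
  \tau_{\vn} = \int H_{\vn}\, d\mu(t), \qquad P_{\vn}(x) = \frac{1}{\tau_{\vn}} \int \prod_i (x-t_i)\, H_{\vn}\, d\mu(t).
\end{equation}
The determinantal formulas in \cite[\S 1--2]{VA} give, for $n_j \geq 1$,
\begin{equation} \label{ah}
   a_{\vn,j} = \frac{h_{\vn,j}}{h_{\vn-\ve_j,j}} = \frac{\tau_{\vn+\ve_j}\,\tau_{\vn-\ve_j}}{\tau_{\vn}^2} > 0 .
\end{equation}
No sign appears, because the factors of $P_{\vn}$ and $P_{\vn-\ve_j}$ with zeros outside $\Delta_j$ have the same sign on $\Delta_j$. With $\rho_{\vn,k}=P_{\vn+\ve_k}/P_{\vn}$, the recurrence relation becomes
\begin{equation} \label{rho}
   \rho_{\vn,k}(x) = x - b_{\vn,k} - \sum_{j=1}^r \frac{a_{\vn,j}}{\rho_{\vn-\ve_j,j}(x)} .
\end{equation}
The interlacing in the next lemma is known \cite{HanVA}; we include the short proof.

\begin{lemma} \label{lem:inter}
The function $1/\rho_{\vn,k}$ is the Cauchy transform $\int d\sigma(t)/(x-t)$ of a probability measure $\sigma$ on $I$. One has $b_{\vn,k}\in I$ and $V_{\vn}\leq |I|^2$, and for $f \in C^1(I)$
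\begin{equation} \label{inter}
   \left| \int f\, d(\nu_{\vn+\ve_k}-\nu_{\vn}) \right| \leq \max_I |f| + \int_I |f'(t)|\, dt .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ah}, \eqref{rho} and induction on $|\vn|$, we have $\Im \rho_{\vn,k}(x) \geq \Im x$ in the upper half plane. A real rational function with this property, with $\rho_{\vn,k}(x)\sim x$ at infinity and with zeros in $I$, is the reciprocal of such a Cauchy transform. Expanding \eqref{rho} at infinity shows that $\sigma$ has mean $b_{\vn,k}$ and variance $V_{\vn}$. The zeros and poles of $\rho_{\vn,k}$ interlace, so the distribution function of $\nu_{\vn+\ve_k}-\nu_{\vn}$ takes only the values $0$ and $1$. Integration by parts gives \eqref{inter}.
\end{proof}

\begin{lemma} \label{lem:pot}
Let $u_0(\vn)=\log\tau_{\vn}$, $u_1(\vn)=\int t\, d\nu_{\vn}$ and $u_2(\vn)=\int t^2\, d\nu_{\vn}$. Then
\begin{align}
   b_{\vn,k} &= u_1(\vn+\ve_k)-u_1(\vn), \label{pot1} \\
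   b_{\vn,k}^2+2V_{\vn} &= u_2(\vn+\ve_k)-u_2(\vn), \label{pot2} \\
   \log a_{\vn,k} &= u_0(\vn+\ve_k)-2u_0(\vn)+u_0(\vn-\ve_k), \qquad n_k \geq 1. \label{pot0}
\end{align}
\end{lemma}

\begin{proof}
From \eqref{rho} we get
\[  \log \frac{\rho_{\vn,k}(x)}{x} = -\frac{b_{\vn,k}}{x} - \frac{b_{\vn,k}^2+2V_{\vn}}{2x^2} + \O(x^{-3}). \]
The left hand side equals $\int \log(1-t/x)\, d(\nu_{\vn+\ve_k}-\nu_{\vn})(t)$. Comparing coefficients gives \eqref{pot1} and \eqref{pot2}, and \eqref{pot0} is \eqref{ah}.
\end{proof}

Observe that \eqref{cc1} and \eqref{cc2} say exactly that the sums of the left hand sides of \eqref{pot1} and \eqref{pot2} along a lattice path depend only on its endpoints. So $u_1$ and $u_2$ are potentials for two conservation laws of the partial difference equations.

\section{Convergence on a set of density one}

\begin{theorem} \label{thm:density}
Suppose that each $\mu_j$ is regular on $\Delta_j$. Then for $1 \leq j \leq r$
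\[  \lim_{N\to\infty} \frac{1}{N^r} \sum_{\substack{|\vn|\leq N \\ \min_i n_i \geq 1}}
   \Bigl( \bigl|a_{\vn,j}-A_j(\vn/|\vn|)\bigr|^2 + \bigl|b_{\vn,j}-B_j(\vn/|\vn|)\bigr|^2 \Bigr) = 0. \]
\end{theorem}

We compare the system with the normalized Lebesgue measures on the same intervals, whose quantities carry a superscript $0$. The following lemma is in the spirit of the $n$-th root asymptotics of Gonchar and Rakhmanov \cite{GonRak}, but its proof needs no equilibrium problem.

\begin{lemma} \label{lem:comp}
If each $\mu_j$ is regular on $\Delta_j$ then, uniformly for $|\vn|\leq N$,
\[  u_0(\vn)-u_0^0(\vn)=o(N^2), \qquad u_i(\vn)-u_i^0(\vn)=o(N), \quad i=1,2. \]
\end{lemma}

\begin{proof}
A measure that is regular on $\Delta_j$ has support $\Delta_j$. By \cite[Thm.~3.2.3]{StaTot}, for each $\varepsilon>0$ there is a $C_\varepsilon$ such that
\[   \max_{\Delta_j}|\pi|^2 \leq C_\varepsilon e^{\varepsilon N} \int |\pi|^2\, d\mu_j, \qquad \deg \pi \leq 3N. \]
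Estimating one factor $|\pi|$ in the integral by its maximum gives
\begin{equation} \label{BM}
   \max_{\Delta_j}|\pi| \leq C_\varepsilon e^{\varepsilon N} \int |\pi|\, d\mu_j .
\end{equation}

Fix $y \geq 1+\max I$. For $0\leq k\leq N$ let $\tau_{\vn}^{(k)}$ and $P_{\vn}^{(k)}$ belong to the measures $(y-t)^k\,d\mu_j(t)$. In each variable, $H_{\vn}(t)\prod_i(y-t_i)^k$ is the absolute value of a polynomial of degree at most $3N$. Applying \eqref{BM} to one variable after another shows that $\log \tau_{\vn}^{(k)}$ differs by $o(N^2)$ from the logarithm of the maximum of this integrand. That maximum does not depend on the measures. Therefore
\[   f(k) := \log \tau_{\vn}^{(k)} - \log \tau_{\vn}^{0,(k)} = o(N^2) \]
uniformly in $k$ and $\vn$. The case $k=0$ is the first claim.

By \eqref{heine}, $\tau_{\vn}^{(k+1)}/\tau_{\vn}^{(k)}=P_{\vn}^{(k)}(y)$. Let $\rho$ be the ratio $\rho_{\vn,1}$ for the $k$-th system. The orthogonality relations give
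\[   P_{\vn}^{(k+1)}(x) = P_{\vn}^{(k)}(x)\, \frac{\rho(x)-\rho(y)}{x-y}, \]
so that $P_{\vn}^{(k+1)}(y)/P_{\vn}^{(k)}(y)=\rho'(y)$. By \eqref{rho} and Lemma \ref{lem:inter} this number lies in $[1,1+|I|^2]$. Hence the second differences of $f$ are bounded by a constant, and
\[   f(k)-f(0) = k\bigl(f(1)-f(0)\bigr)+\O(k^2). \]
Taking $k=\lfloor \varepsilon N\rfloor$ and then letting $\varepsilon \to 0$, we find
\[   \int \log(y-t)\, d(\nu_{\vn}-\nu^0_{\vn})(t) = f(1)-f(0) = o(N). \]
This holds for every large $y$. So every weak limit of the bounded signed measures $(\nu_{\vn}-\nu_{\vn}^0)/N$, with $|\vn| \leq N \to \infty$, has all its moments equal to zero. This proves the other two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
In Theorem A the limit exists along every admissible sequence. Consequently $A_j$ and $B_j$ are continuous, and the convergence is uniform on compact sets of directions with positive entries. Below, $A_j$ and $B_j$ are evaluated at $\vn/|\vn|$. Fix $k$ and put
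\[  X_{\vn}=b_{\vn,k}-B_k, \qquad Y_{\vn}=b_{\vn,k}^2-B_k^2+2\sum_{j=1}^r (a_{\vn,j}-A_j), \qquad Z_{\vn,j}=\log\frac{a_{\vn,j}}{A_j}. \]

Let $\chi$ be a smooth function with compact support in $(0,\infty)^r$. We claim that
\begin{equation} \label{weak}
   \frac{1}{N^r}\sum_{\vn} \chi(\vn/N)\, T_{\vn} \to 0
\end{equation}
when $T$ is $X$, $Y$ or $Z_{\cdot,j}$. By Theorem A we may replace $A_j$ and $B_k$ by $a^0_{\vn,j}$ and $b^0_{\vn,k}$. Then, by Lemma \ref{lem:pot}, $X$ and $Y$ become first differences of $u_1-u_1^0$ and $u_2-u_2^0$, and $Z_{\cdot,j}$ becomes a second difference of $u_0-u_0^0$. Sum by parts. The first and second differences of $\chi(\vn/N)$ are $\O(1/N)$ and $\O(1/N^2)$, and they vanish outside a set of $\O(N^r)$ points. So Lemma \ref{lem:comp} gives \eqref{weak}.

Each of the three arrays is bounded above by a constant $C$ when $\vn/N$ lies in a fixed compact subset of $(0,\infty)^r$. There $C-T_{\vn}$ defines positive measures, and so \eqref{weak} extends to all continuous $\chi$ with compact support in $(0,\infty)^r$. Now use the identity
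\[  (b_{\vn,k}-B_k)^2 + 2\sum_{j=1}^r A_j \left( \frac{a_{\vn,j}}{A_j}-1-\log\frac{a_{\vn,j}}{A_j} \right)
    = Y_{\vn} - 2B_kX_{\vn} - 2\sum_{j=1}^r A_jZ_{\vn,j}. \]
Apply \eqref{weak} with the test functions $\chi$, $\chi B_k$ and $\chi A_j$, where $\chi \geq 0$. The averages of the right hand side tend to zero. Since $t-1-\log t\geq(\sqrt t-1)^2$, the left hand side is at least
\[   (b_{\vn,k}-B_k)^2 + 2\sum_{j=1}^r \bigl(\sqrt{a_{\vn,j}}-\sqrt{A_j}\bigr)^2 . \]
All coefficients are bounded by Lemma \ref{lem:inter}, and the multi-indices with $|\vn| \leq N$ and $\min_i n_i<\varepsilon N$ number $\O(\varepsilon N^r)$. The theorem follows.
\end{proof}

Observe that a bounded nonnegative array whose averages tend to zero also tends to zero along a set of density one. The conclusion of Theorem A therefore holds for every regular system, once a set of multi-indices of density zero has been removed.

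\section{A resonant perturbation of one measure}
Fix $j$ and make an affine change of variable so that $\Delta_j=[-1,1]$. With $x=(z+1/z)/2$, a measure on $[-1,1]$ corresponds to a measure on the unit circle that is symmetric under conjugation, and we identify the two. Such a measure, if its support is infinite, is described by its Verblunsky coefficients $\alpha_k\in(-1,1)$, and every sequence in $(-1,1)$ occurs. The Geronimus relations \cite[Thm.~13.1.7]{OPUC} are
\begin{equation} \label{ger}
\begin{split}
  4a_{k+1}^2 &= (1-\alpha_{2k-1})(1-\alpha_{2k}^2)(1+\alpha_{2k+1}), \\
  2b_k &= (1-\alpha_{2k-1})\alpha_{2k}-(1+\alpha_{2k-1})\alpha_{2k-2},
\end{split}
\end{equation}
with $\alpha_{-1}=-1$. We write $\lambda$ for normalized arc length. Integrals without a specified measure are taken with respect to $\lambda$, and $\|\cdot\|$ is the norm of $L^2(\lambda)$.

Let $d_j>1$ be the distance from the midpoint of $\Delta_j$ to the union of the other intervals, divided by $|\Delta_j|/2$. We will work in the sector of directions
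\begin{equation} \label{sector}
   \Sigma_j = \left\{ \vc \ : \ c_j > \frac{1}{\sqrt{2d_j+2}-1} \right\},
\end{equation}
which is a neighborhood of the $j$-th axis. For $x$ in one of the other intervals define $\zeta(x)\in(-1,1)$ by $\zeta+1/\zeta=2x$. Then $0<|\zeta|\leq s^2$, where $s\in(0,1)$ is given by $s+1/s=\sqrt{2d_j+2}$. Fix $\vc\in\Sigma_j$ with positive rational entries and let $\vn \to \infty$ along the ray through $\vc$. Put $n=n_j$ and $m=|\vn|-n=\gamma n$. The condition $\vc\in\Sigma_j$ means
\begin{equation} \label{gamma}
   0<\gamma<\frac{(1-s)^2}{s}.
\end{equation}

Let $\mu$ be a measure with finitely many nonzero Verblunsky coefficients. Then $d\mu$ is a constant multiple of $|q|^{-2}d\lambda$, where $q$ is a real polynomial with $q(0)=1$ and without zeros in the closed unit disk \cite[Thm.~1.7.8]{OPUC}. For points $\xi=(\xi_1,\ldots,\xi_m)$ in the other intervals we define, with $\zeta_i=\zeta(\xi_i)$,
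\[   D_\xi(z) = \prod_{i=1}^m (1-\zeta_iz), \qquad D=\frac{D_\xi}{q}, \qquad S = z^{2n}\,\frac{D}{\overline{D}} \quad (|z|=1). \]
The perturbed measure is
\begin{equation} \label{pert}
    d\mu_\xi = C_\xi \left(1+\tfrac12\Re S\right) |q|^{-2}\, d\lambda,
\end{equation}
where $C_\xi$ makes the total mass one. It is symmetric under conjugation.

Write $S=e^{i\phi(\theta)}$ for $z=e^{i\theta}$. Then
\begin{equation} \label{phase}
   \phi'(\theta) = 2n - 2\Re \sum_{i=1}^m \frac{\zeta_iz}{1-\zeta_iz} + \O(1).
\end{equation}
By \eqref{gamma} the sum has modulus at most $ms^2/(1-s^2)\leq n/4$. Hence $n\leq\phi'\leq3n$ for large $n$, and $\phi''=\O(n)$, uniformly in $\xi$. We will often use the following consequence of one integration by parts. If $g$ is a fixed smooth function and $\Phi$ is a real phase with $|\Phi'|\geq R$ and $\Phi''=\O(R)$ on the support of $g$, then
\begin{equation} \label{osc}
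    \int g\, e^{i\Phi} = \O(1/R).
\end{equation}

First we show that the perturbation hardly changes the boundary values.

\begin{theorem} \label{thm:bdry}
Let $2<p\leq\infty$. Then $\|\alpha(\mu_\xi)-\alpha(\mu)\|_{\ell^p}\to0$ as $n\to\infty$, uniformly in $\xi$.
\end{theorem}

\begin{proof}
The function $v=(1+\frac12\Re S)|q|^{-2}$ lies between positive constants $v_0$ and $v_1$ that do not depend on $n$ or $\xi$. By Szeg\H{o}'s theorem \cite[Thm.~2.3.1]{OPUC}, $\prod_k(1-\alpha_k(\mu_\xi)^2)\geq v_0/v_1$. So the sequences $\alpha(\mu_\xi)$ are bounded in $\ell^2$, and by interpolation it suffices to treat $p=\infty$.

By \eqref{osc} each moment of $\mu_\xi$ converges to that of $\mu$, and hence so does each Verblunsky coefficient. Since $\alpha_k(\mu)=0$ for large $k$, it remains to prove that $\alpha_{k-1}(\mu_\xi)\to0$ when $n$ and $k$ both tend to infinity, with arbitrary $\xi$. Passing to a subsequence, we may assume that $k/n\to t\in[0,\infty]$ and that $n^{-1}\sum_i\delta_{\zeta_i}$ converges weakly to a measure $\eta$. By \eqref{phase}, $\phi'/n$ converges uniformly to the real analytic function
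\[   \psi(\theta) = 2-2\sum_{l\geq1}\cos (l\theta) \int\zeta^l\,d\eta(\zeta) \ \geq\ 1 . \]
The measure $\eta$ has mass $\gamma>0$ and its support avoids $0$, so the coefficient of $\cos 2\theta$ does not vanish. Thus $\psi$ is not constant. For each integer $l\neq0$, the set $\{l\psi=t\}$ is therefore finite, and $l\psi$ has no zeros.

Let $\Pi$ be the orthogonal projection of $L^2(\lambda)$ onto the span of $1,z,\ldots,z^k$. Let $\Pi_0$ be the orthogonal projection onto the Hardy space $H^2$, and for $l\neq0$ let $\Pi_l$ be multiplication by the indicator function of $\{0<l\psi<t\}$. We claim that for fixed $l\in\mathbb{Z}$ and $g\in L^2(\lambda)$
\begin{equation} \label{twoscale}
    \|\Pi(S^lg)-S^l\,\Pi_lg\|\to0, \qquad \int S^lg\,z^{-k}\to0 .
\end{equation}
For $l=0$ this is clear. For $l\neq0$ we may assume, by density, that $g$ is smooth and supported on a closed arc which avoids $\{l\psi=t\}$. The Fourier coefficient of $S^lg$ with index $y$ has phase $l\phi-y\theta$. There are two cases.

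If $0<l\psi<t$ on the arc, then $|l\phi'-y|\geq c\,(n+|y|)$ on the arc for all $y<0$ and all $y\geq k$, with a constant $c>0$. If $l\psi<0$ or $l\psi>t$ on the arc, then the same inequality holds for $0\leq y\leq k$. In both cases \eqref{osc} shows that these Fourier coefficients are $\O(1/(n+|y|))$, so their squares have sum $\O(1/n)$. This gives $\Pi(S^lg)=S^lg+o(1)$ in the first case and $\Pi(S^lg)=o(1)$ in the second. The index $y=k$ is included in both. So \eqref{twoscale} holds.

Let $\Phi_k^*=1+\cdots-\alpha_{k-1}z^k$ be the reversed monic orthogonal polynomial for the weight $v$. It satisfies $\Pi(v\Phi_k^*)=\kappa$ with a constant $\kappa=\int|\Phi_k^*|^2v\leq v_1$. Put $f=1-v/v_1$ and let $\Pi f$ denote multiplication by $f$ followed by $\Pi$. Then
\begin{equation} \label{neumann}
    \Phi_k^* = \frac{\kappa}{v_1}\sum_{i=0}^\infty (\Pi f)^i\,1, \qquad \|(\Pi f)^i\,1\|\leq(1-v_0/v_1)^i .
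\end{equation}
We have $f=f_{-1}S^{-1}+f_0+f_1S$ with bounded functions $f_{-1},f_0,f_1$ that do not depend on $n$. By the first part of \eqref{twoscale} and induction on $i$,
\[    (\Pi f)^i\,1 = \sum_{|l|\leq i}S^lg_{i,l}+o(1) \quad \text{in } L^2(\lambda), \]
with functions $g_{i,l}\in L^2(\lambda)$ that do not depend on $n$. By the second part of \eqref{twoscale}, the coefficient of $z^k$ in each term of \eqref{neumann} tends to zero. The series converges uniformly in $n$, and hence $\alpha_{k-1}(\mu_\xi)\to0$.
\end{proof}

Next we measure the effect in the interior. Choose $U\in C^1(I)$ with $U=0$ on $\Delta_j$ and $U=-\log(2|\zeta|)$ on the other intervals, and put
\begin{equation} \label{E}
    E_{\vn} = 4^{n_j}\,h_{\vn,j}\,\exp\Bigl(-\int U\,d\nu_{\vn}\Bigr).
\end{equation}
For $|z|=1$ we have $|x-\xi_i|=|1-\zeta_iz|^2/(2|\zeta_i|)$. The map $\pi\mapsto F=(2z)^k\pi(x)$ takes the real monic polynomials of degree $k$ onto the set $\mathcal{F}_k$ of real polynomials with $F(0)=1$ and $z^{2k}F(1/z)=F(z)$. Therefore \eqref{h} says that
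\begin{equation} \label{Emin}
    E_{\vn} = \min_{F\in\mathcal{F}_{n_j}} \int |FD_\xi|^2\,d\mu_j ,
\end{equation}
where $\xi$ consists of the zeros of $P_{\vn}$ outside $\Delta_j$.

\begin{theorem} \label{thm:peak}
There is a $\delta \in (0,1)$, depending only on the intervals, with the following property. Let $\vc$ and $\mu$ be as above and let the measures $\mu_i$, $i\neq j$, be arbitrary. For every sufficiently large $\vn$ on the ray through $\vc$ there is a $\xi$ such that the system with $\mu_j=\mu_\xi$ satisfies
\begin{equation} \label{peak}
    \max\bigl(E_{\vn+\ve_j},E_{\vn-\ve_j}\bigr) < (1-\delta)\,E_{\vn}.
\end{equation}
\end{theorem}

\begin{proof}
The perturbation must be tuned to the zeros of the perturbed system. We achieve this with a fixed point argument, a device that Aptekarev \cite{Apt} used for the strong asymptotics. The ordered configurations $\xi$ with $n_i$ points in $\Delta_i$, $i\neq j$, form a compact convex set. Send $\xi$ to the zeros outside $\Delta_j$ of $P_{\vn}$ for the system with $\mu_j=\mu_\xi$. This map is continuous, since $P_{\vn}$ depends continuously on the moments. By Brouwer's theorem it has a fixed point $\xi$, which we use from now on.

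Let $\xi^\pm$ be the $m$ zeros of $P_{\vn\pm\ve_j}$ outside $\Delta_j$, and put
\[   D_\pm=\frac{D_{\xi^\pm}}{q}, \qquad S_\pm=z^{2n\pm2}\,\frac{D_\pm}{\overline{D_\pm}} . \]
The phases of $S_\pm$ obey the same bounds as $\phi$. By \eqref{osc}, the integrals of $S$, $S_\pm$ and $SS_\pm$ are $\O(1/n)$.

\emph{Lower bound for $E_{\vn}$.} Let $F\in\mathcal{F}_n$ and $G=FD$. Then $G$ is analytic in the closed disk, $G(0)=1$, and $G\overline{S}=\overline{G}$ on the circle. Hence
\[   \int |G|^2S=\int G^2=1, \qquad \int G\,(1+\overline{S})=2. \]
The Cauchy--Schwarz inequality gives $\|G\|^2\geq4/\|1+S\|^2=2+\O(1/n)$. By \eqref{pert} and \eqref{Emin},
\begin{equation} \label{lower}
     E_{\vn}/C_\xi \geq \tfrac52+\O(1/n).
\end{equation}

\emph{Upper bound for $E_{\vn\pm\ve_j}$.} Let $k=n\pm1$ and let $T$ be the Taylor polynomial of $1/D_\pm$ of degree at most $2k-1$. On $|z|=1/s$ we have $1/D_\pm=\O((1-s)^{-m})$, and on $|z|=1$ we have $D_\pm=\O((1+s^2)^m)$. By Cauchy's estimates,
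\[    TD_\pm-1 = \O\left( s^{2n}\Bigl(\frac{1+s^2}{1-s}\Bigr)^{\gamma n} \right), \qquad |z|=1. \]
This tends to zero, because \eqref{gamma} gives
\[   \gamma\log\frac{1+s^2}{1-s}\leq\frac{2\gamma s}{1-s}<2(1-s)\leq2\log\frac1s . \]
The polynomial $F(z)=T(z)+z^{2k}T(1/z)$ belongs to $\mathcal{F}_k$, and $FD_\pm=1+S_\pm+o(1)$ uniformly on the circle. Using it in \eqref{Emin}, we find
\begin{equation} \label{upper}
\begin{split}
   E_{\vn\pm\ve_j}/C_\xi &\leq \int(2+2\Re S_\pm)\left(1+\tfrac12\Re S\right)+o(1) \\
    &= 2+\tfrac12\Re\int S_\pm\overline{S}+o(1).
\end{split}
\end{equation}

Write $S_\pm\overline{S}=e^{i\beta(\theta)}$. The factor $q$ cancels, and
\[   \beta'(\theta)=\pm2-2\Re\int f_z\,d(\nu_{\vn\pm\ve_j}-\nu_{\vn}), \]
where $f_z=\zeta z/(1-\zeta z)$ on the other intervals and $f_z=0$ on $\Delta_j$. We can extend $f_z$ to $I$ with a $C^1$ norm that is bounded for $|z|=1$. By \eqref{inter}, $|\beta'|\leq K$ with a constant $K \geq 2$ that depends only on the intervals. Since $D_\pm/D$ has no zeros or poles in the closed disk, $\beta$ changes by $\pm4\pi$ around the circle. So $\cos\beta=-1$ at some point, and $\cos\beta\leq0$ on an arc of length $\pi/K$. It follows that $\Re\int S_\pm\overline{S}\leq1-1/(2K)$. Now \eqref{lower} and \eqref{upper} give \eqref{peak} for large $n$, with $\delta=1/(11K)$.
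\end{proof}

We call $\vn$ a \textit{$j$-peak} of a system if \eqref{peak} holds.

\section{Directions without a limit}
For $2<p<\infty$ let $\mathcal{N}_p$ be the set of real sequences $\alpha\in\ell^p$ with $|\alpha_k|<1$ for all $k$. For $p=\infty$ we use the space of null sequences, with the supremum norm, in place of $\ell^p$. Each $\mathcal{N}_p$ is an open subset of a Banach space, so $\mathcal{N}_p^r$ is a Baire space. We regard a point of $\mathcal{N}_p^r$ as the Angelesco system whose $j$-th measure, moved to $[-1,1]$, has the $j$-th sequence as its Verblunsky coefficients. By \eqref{ger}, every $\mu_j$ is then in the Nevai class of $\Delta_j$, and its recurrence coefficients differ from their limits by sequences in $\ell^p$.

\begin{theorem} \label{thm:generic}
Let $\Delta_1,\ldots,\Delta_r$ be any pairwise disjoint compact intervals, $r\geq2$, and let $2<p\leq\infty$. There is a dense $G_\delta$ subset of $\mathcal{N}_p^r$ whose systems have no limit in any direction belonging to the closure of $\Sigma_1\cup\cdots\cup\Sigma_r$. In particular, none of these systems is in the multiple Nevai class. If
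\begin{equation} \label{sep}
     \sum_{j=1}^r \frac{1}{\sqrt{2d_j+2}-1} < 1,
\end{equation}
then they have no limit in any direction at all.
\end{theorem}

\begin{proof}
We first show that peaks rule out a limit. Suppose that a system has a limit in the direction $\vc$, and that it has a sequence of $j$-peaks $\vn$ with $\min_in_i\to\infty$ and $\vn/|\vn|\to\vc$. Normalize $\Delta_j=[-1,1]$; this changes the recurrence coefficients only by affine maps. By \eqref{ah} and \eqref{E},
\[   a_{\vn,j} = \frac14\,\frac{E_{\vn}}{E_{\vn-\ve_j}}\,\exp\int U\,d(\nu_{\vn}-\nu_{\vn-\ve_j}). \]
By \eqref{peak} and \eqref{inter} this is bounded below by a positive constant. The limit of $a_{\vn,j}$ in the direction $\vc$ is therefore positive, and $a_{\vn+\ve_j,j}/a_{\vn,j}\to1$.

Iterating \eqref{rho} shows that each Laurent coefficient of $\rho_{\vn,j}$ at infinity is a fixed polynomial in the recurrence coefficients at multi-indices within a bounded distance of $\vn$. Hence the Laurent coefficients of $\rho_{\vn,j}$ and $\rho_{\vn-\ve_j,j}$ have the same limits. Taking logarithms, we see that every moment of
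\[   \omega_{\vn}=\nu_{\vn+\ve_j}-2\nu_{\vn}+\nu_{\vn-\ve_j} \]
tends to zero. By \eqref{inter} the $\omega_{\vn}$ are uniformly bounded functionals on $C^1(I)$, where the polynomials are dense. So $\int U\,d\omega_{\vn}\to0$, and
\[   \frac{E_{\vn+\ve_j}\,E_{\vn-\ve_j}}{E_{\vn}^2} = \frac{a_{\vn+\ve_j,j}}{a_{\vn,j}}\,\exp\Bigl(-\int U\,d\omega_{\vn}\Bigr)\to1. \]
But by \eqref{peak} the left hand side is less than $(1-\delta)^2$. This is a contradiction.

Now take $j$, a direction $\vc\in\Sigma_j$ with positive rational entries, and an integer $N \geq 1$. Let $\Omega(j,\vc,N)\subset\mathcal{N}_p^r$ be the set of systems that have a $j$-peak on the ray through $\vc$ with $\min_in_i\geq N$. Each $E_{\vn}$ is a continuous function of finitely many Verblunsky coefficients of the measures, so this set is open.

It is also dense. Given a system, approximate $\alpha(\mu_j)$ in $\mathcal{N}_p$ by a sequence with finitely many nonzero terms, belonging to a measure $\mu$. Replace $\mu_j$ by the measure $\mu_\xi$ of Theorem \ref{thm:peak}. For large $\vn$ the new system lies in $\Omega(j,\vc,N)$, and by Theorem \ref{thm:bdry} the sequence $\alpha(\mu_\xi)$ is as close to $\alpha(\mu)$ as we wish.

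By Baire's theorem the intersection of these countably many sets is a dense $G_\delta$. Take a system in the intersection and a direction $\vc$ in the closure of some $\Sigma_j$. Approximating $\vc$ by rational directions in $\Sigma_j$ with positive entries, we obtain $j$-peaks with $\min_in_i\to\infty$ and $\vn/|\vn|\to\vc$. So there is no limit in the direction $\vc$. Finally, the entries of a direction add up to one, so \eqref{sep} implies that every direction lies in some $\Sigma_j$.
\end{proof}

Observe that Nevai measures are regular, so Theorem \ref{thm:density} applies to the same systems. Their recurrence coefficients converge on every axis and on a set of density one, but fail to converge along suitable sequences of multi-indices.

Our method has two limitations. When \eqref{sep} fails, Theorem \ref{thm:generic} says nothing about the directions outside the closures of the sectors. It also says nothing about $p=2$. That exponent is Szeg\H{o}'s condition, which is the setting of \cite{Apt,ADY2} and is covered by the conjecture in \cite{DFK}.

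\section{Some examples}

\subsection{Two intervals of equal length}
Let $\Delta_1=[-1,1]$ and $\Delta_2=[d,d+2]$ with $d>1$. Then $d_1=d_2=d$, and \eqref{sep} holds exactly when $d>7/2$. So on $[-1,1]$ and $[4,6]$ there are two Nevai measures whose nearest neighbor recurrence coefficients have no limit in any direction. For $d=3/2$ there are two Nevai measures with no limit in any direction with $\max(c_1,c_2)\geq(\sqrt5+1)/4$.

\subsection{Perturbations of Chebyshev weights}
The point $\alpha=0$ of $\mathcal{N}_p^r$ is the system of Chebyshev weights of the first kind. Its boundary values are constant from the second term on. By Theorems \ref{thm:bdry} and \ref{thm:peak}, there are smooth positive multiples of these weights whose boundary values are arbitrarily close in $\ell^p$ to the Chebyshev values, and which nevertheless have a peak of the fixed size $\delta$. By Theorem \ref{thm:generic}, there are also systems without limits in every neighborhood of this point.

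\subsection{Singular measures}
Minkowski's question mark measure is singular continuous, and Mantica and Totik \cite{ManTot} proved that it is regular on $[0,1]$. Let $\mu_j$ be its affine image on $\Delta_j$. By Theorem \ref{thm:density}, the nearest neighbor recurrence coefficients of this system have the same limits as those for Lebesgue measure, outside a set of multi-indices of density zero. The same holds if some of the $\mu_j$ are replaced by discrete measures that are regular on $\Delta_j$.

\end{document}
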